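\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sq}{\mathbb{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title{Galois scaffolds, semistable extensions,\\ and dual bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $L/K$ be a totally ramified Galois $p$-extension of local fields
with residue characteristic $p$.  Keating \cite{kea} proved that the
existence of a Galois scaffold for $L/K$ is equivalent to
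semistability in the sense of Bondarko.  We give a short
self-contained proof, in which both implications are read off from one
identity for a pair of dual bases.  The same argument gives Keating's
refinements on precision and stability.
\end{abstract}

\section{Introduction}

Let $K$ be a complete discretely valued field with perfect residue
field $k$ of characteristic $p$.  Throughout, $L/K$ is a totally
ramified Galois extension with group $G$ and degree $q=p^n>1$.  A
basic problem is to decide which ideals of $L$ are free over their
associated orders in $K[G]$.  Bondarko \cite{bon2} studied this
problem for semistable extensions, which are defined by a condition on
$L\otimes_KL$.  Byott, Childs, and Elder \cite{bce}, building on
\cite{elder}, studied it for extensions with a Galois scaffold, and
asked how the two approaches are related.  Keating \cite{kea} showed
that the two classes of extensions coincide.

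Keating's proof rests on two parts of Bondarko's theory.  One is a
dictionary, involving the trace and the different, between diagrams of
tensors and valuations of operators \cite[Prop.\,2.4.2]{bon2}.  The
other is the description of the diagonal and the ramification breaks
of a semistable extension \cite[Props.\,3.2.1, 3.2.2, 4.3.2.1]{bon2}.
The proof in this note has no need for the first, and gets the second
in a few lines from a central element of $G$.  We regard the
$K$-valued functions on $G$ as a subalgebra $B$ of $L\otimes_KL$.
Rather than identifying $B$ with $K[G]$, as in \cite{kea}, we treat it
as the dual of $K[G]$.  The basis dual to the powers of a tensor
witnessing semistability then contains a scaffold, up to scalars.
Conversely, the basis dual to the monomials in a scaffold contains a
tensor witnessing semistability.  Beyond Galois theory and Lucas's
theorem, we only use basic facts on ramification groups
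\cite[IV, \S\S1--2]{cl}.

Several ingredients come from earlier work.  The filtration on
$L\otimes_KL$ and its leading forms are Bondarko's tools
\cite{bon1,bon2}; see \cite[\S2.2]{blp} for a recent account.  Powers
of a tensor are already used in \cite{kea}, and in \cite[\S3]{blp}
leading forms are shown to be independent by comparing their orders of
vanishing.  The idea that a scaffold should act like a family of
differential operators is taken from \cite[\S1]{bce}.  What appears to
be new is the use of dual bases to pass between the two notions.  Our
references to \cite{bon2} follow the accounts in \cite{kea,blp}, and
no proof below depends on them.

\section{Galois scaffolds}

This section recalls what a Galois scaffold is and records the one
property of scaffolds that we need.

Let $v$ be the normalized valuation of $L$, so that
$v(K^{\times})=q\Z$.  Write $\OO_K$, $\OO_L$ for the valuation rings,
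$\M_L$ for the maximal ideal of $\OO_L$, and $\overline{x}\in k$ for
the residue of $x\in\OO_L$.  Fix uniformizers $\pi_K$ of $K$ and $\pi$
of $L$.  For $\sigma\in G\smallsetminus\{1\}$ put
$b(\sigma)=v(\sigma(\pi)-\pi)-1$.  Since $G$ is a $p$-group we have
$b(\sigma)\ge1$.  The values taken by $b(\sigma)$ are the lower
ramification breaks, which we list with the usual multiplicities as
$b_1\le\dots\le b_n$.

Let $\Sq=\{0,1,\dots,q-1\}$.  Denote by $s_{(i)}$ the coefficient of
$p^i$ in the base-$p$ expansion of $s\in\Sq$, and write $s\preceq a$
if $s_{(i)}\le a_{(i)}$ for every $i$.  Put
\[\fb(s)=\sum_{i=1}^ns_{(n-i)}p^{n-i}b_i.\]
If the $b_i$ are prime to $p$ then $\fb$ induces a bijection
$\Sq\to\Z/q\Z$.  In that case, for $t\in\Z$ we define $\fa(t)\in\Sq$
by $\fb(\fa(t))\equiv-t\pmod q$.

\begin{definition}[\cite{bce}] \label{scaffold}
Let $1\le\cc\le\infty$, with the convention $\M_L^{\infty}=0$.  We say
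that $L/K$ has a Galois scaffold with precision $\cc$ if the $b_i$ are
prime to $p$ and there are $\Psi_1,\dots,\Psi_n\in K[G]$ and
$\lambda_t\in L$ ($t\in\Z$) with these properties:
\begin{enumerate}[(i)]
\item $v(\lambda_t)=t$ and $\lambda_{t+q}\in K\lambda_t$.
\item $\Psi_i(1)=0$.
\item Modulo $\M_L^{t+p^{n-i}b_i+\cc}$, the element
$\Psi_i(\lambda_t)$ is congruent to an $\OO_K^{\times}$-multiple of
$\lambda_{t+p^{n-i}b_i}$ if $\fa(t)_{(n-i)}\ge1$, and to $0$ if
$\fa(t)_{(n-i)}=0$.
\end{enumerate}
\end{definition}

The next statement is from \cite[\S2]{bce}.  We include its short
proof.

\begin{prop} \label{monomials}
Given a Galois scaffold with precision $\cc$, the monomials
$\Psi^{(s)}=\Psi_n^{s_{(0)}}\Psi_{n-1}^{s_{(1)}}\cdots
\Psi_1^{s_{(n-1)}}$ $(s\in\Sq)$ form a $K$-basis of $K[G]$, and
\begin{equation} \label{Psis}
\begin{aligned}
v(\Psi^{(s)}(\lambda_t))&=t+\fb(s)&&\text{if }s\preceq\fa(t),\\
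v(\Psi^{(s)}(\lambda_t))&\ge t+\fb(s)+\cc&&\text{otherwise.}
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Since $\lambda_t,\dots,\lambda_{t+q-1}$ span $\M_L^t$ over $\OO_K$, we
have $\Psi_i(\M_L^t)\subset\M_L^{t+p^{n-i}b_i}$.  Hence the
congruences in (iii) can be iterated without loss of precision.  If
$\fa(t)_{(n-i)}\ge1$ then $\fa(t+p^{n-i}b_i)=\fa(t)-p^{n-i}$.  So each
factor $\Psi_i$ lowers the digit $\fa(t)_{(n-i)}$ by 1, or leaves only
an error term if that digit is already 0.  This gives (\ref{Psis}).
When $\fa(t)=q-1$ the $q$ elements $\Psi^{(s)}(\lambda_t)$ have
distinct valuations modulo $q$, so the $\Psi^{(s)}$ are linearly
independent over $K$.
\end{proof}

\section{Semistable extensions and leading forms}

This section recalls Bondarko's definitions and then determines the
leading form of a tensor which witnesses semistability.

View $A=L\otimes_KL$ as an $L$-algebra through the left factor.  By
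Galois theory, the rule $(x\otimes y)(\sigma)=x\sigma(y)$ identifies
$A$ with the algebra of all functions $G\to L$.  Let $B\subset A$ be
the $K$-subalgebra of $K$-valued functions, which has dimension $q$.
In the notation $\phi(\alpha)=\sum_{\sigma}\alpha(\sigma)\sigma$ of
\cite{kea} we have $B=\phi^{-1}(K[G])$.

Let $[i,j]$ denote the class of $(i,j)$ in $\Z^2/\Z(q,-q)$.  Write
$[i,j]\le[i',j']$ if $i\le i'$ and $j\le j'$ for some choice of
representatives.  Each $\alpha\in A$ is uniquely of the form
\begin{equation} \label{expand}
\alpha=\sum_{j\in\Sq}x_j\otimes\pi^j\qquad(x_j\in L).
\end{equation}
The diagram $D(\alpha)$ consists of the classes which are
$\ge[v(x_j),j]$ for some $j$ with $x_j\ne0$.  Its set of minimal
elements is denoted by $G(\alpha)$.  Put
\[d(\alpha)=\min_{j\in\Sq}\,(v(x_j)+j),\qquad
N(\alpha)=\{[i,j]\in D(\alpha):i+j=d(\alpha)\}.\]

\begin{definition}[\cite{bon2,kea}]
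The extension $L/K$ is semistable if some nonzero $\beta\in B$
satisfies $p\nmid d(\beta)$ and $|N(\beta)|=2$.  It is semistable with
precision $\cc$ if we can also arrange that $i+j\ge d(\beta)+\cc$ for
all $[i,j]\in G(\beta)\smallsetminus N(\beta)$, and it is stable if we
can arrange that $G(\beta)=N(\beta)$.
\end{definition}

Let $R=k[z]/(z^q-1)=k[z]/(z-1)^q$.  An element $P\in R$ is a unit if
and only if $P(1)\ne0$.  Since $q=0$ in $k$, the operator
$\theta=z\,\frac{d}{dz}$ acts on $R$.  Let $A_m$ be the additive group
$\{\alpha\in A:d(\alpha)\ge m\}$.  For $\alpha\in A_m$ written as in
(\ref{expand}), define the leading form
\[\ell_m(\alpha)=\sum_{j\in\Sq}\overline{x_j\pi^{j-m}}\,z^j\in R.\]
The map $\ell_m$ is additive with kernel $A_{m+1}$.  If $d(\alpha)=m$
then $N(\alpha)$ consists of the $[m-j,j]$ such that $z^j$ occurs in
$\ell_m(\alpha)$.

Let $x,y\in L^{\times}$ and write $y=\sum_{j\in\Sq}y_j\pi^j$ with
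$y_j\in K$.  The nonzero terms have distinct valuations, the least of
which is $v(y)$.  Since $x\otimes y=\sum xy_j\otimes\pi^j$ and
$[v(xy_j),j]=[v(x),v(y_j\pi^j)]$, we get
\begin{equation} \label{pure}
G(x\otimes y)=\{[v(x),v(y)]\},\qquad
\ell_m(x\otimes y)=\overline{xy\pi^{-m}}\,z^{v(y)}
\end{equation}
for $m\le v(xy)=d(x\otimes y)$.  Thus $A_m$ is additively generated by
the $x\otimes y$ with $v(xy)\ge m$.  Checking on these generators, we
see that $A_mA_{m'}\subset A_{m+m'}$ and
$\ell_{m+m'}(\alpha\alpha')=\ell_m(\alpha)\ell_{m'}(\alpha')$.

\begin{prop} \label{action}
Let $\sigma\in G\smallsetminus\{1\}$ and $b=b(\sigma)$.  There is
$u\in k^{\times}$ such that for all $\alpha\in A_m$, with
$P=\ell_m(\alpha)$, the differences below lie in $A_{m+b}$ and satisfy
\begin{align}
\ell_{m+b}\bigl((1\otimes\sigma)(\alpha)-\alpha\bigr)
&=uz^b\,\theta P, \label{right}\\
\ell_{m+b}\bigl((\sigma\otimes\sigma)(\alpha)-\alpha\bigr)
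&=u\bigl(mP-(1-z^b)\,\theta P\bigr). \label{both}
\end{align}
\end{prop}

\begin{proof}
Write $\sigma(\pi)/\pi=1+\eta$ and $u=\overline{\eta\pi^{-b}}$.  Since
$b\ge1$ and $\sigma$ acts trivially on $\OO_L/\M_L^{b+1}$, we have
$\sigma(y)/y\equiv1+v(y)\eta\pmod{\M_L^{b+1}}$ for $y\in L^{\times}$.
By additivity we may assume $\alpha=x\otimes y$.  The automorphisms
$1\otimes\sigma$ and $\sigma\otimes\sigma$ then multiply $\alpha$ by
factors which are congruent modulo $A_{b+1}$ to
\[1+v(y)(1\otimes\eta)\quad\text{and}\quad
1+v(x)(\eta\otimes1)+v(y)(1\otimes\eta).\]
By (\ref{pure}) we have $\ell_b(\eta\otimes1)=u$,
$\ell_b(1\otimes\eta)=uz^b$, $v(y)P=\theta P$, and
$v(x)P=mP-\theta P$.  Both formulas follow.
\end{proof}

Parts (b) and (c) of the following proposition recover the results of
Bondarko mentioned in the introduction.

\begin{prop} \label{normal}
Let $\beta\in B$ be such that $|N(\beta)|=2$ and $d=d(\beta)$ is prime
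to $p$.  Put $P=\ell_d(\beta)$.
\begin{enumerate}[(a)]
\item The powers $P^s$ $(s\in\Sq)$ form a $k$-basis of $R$, and the
powers $\beta^s$ $(s\in\Sq)$ form a $K$-basis of $B$.  If $c_s\in L$
and $\alpha=\sum_{s\in\Sq}c_s\beta^s$ lies in $A_m$, then
$v(c_s)\ge m-sd$ for all $s$, and
\begin{equation} \label{lead}
\ell_m(\alpha)=\sum_{s\in\Sq}\overline{c_s\pi^{sd-m}}\,P^s.
\end{equation}
\item $b(\tau)\equiv-d\pmod q$ for all
$\tau\in G\smallsetminus\{1\}$.
\item $z^d=1+eP$ for some $e\in k^{\times}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Choose $\sigma\ne1$ in the center of the $p$-group $G$ and put
$b=b(\sigma)$.  As $\sigma$ is central, $(\sigma\otimes\sigma)(\beta)$
is the function $\rho\mapsto\sigma(\beta(\rho))$.  This equals
$\beta$, since $\beta$ is $K$-valued.  So (\ref{both}) gives
\begin{equation} \label{ode}
d\cdot P=(1-z^b)\,\theta P.
\end{equation}
Setting $z=1$ we get $P(1)=0$.  Since $P$ has exactly two terms, it is
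a nonzero scalar multiple of some $z^i-z^j$.  If $i\equiv j\pmod p$
then $\theta P=jP$, and (\ref{ode}) says that the unit $d-j(1-z^b)$
annihilates $P$, which is absurd.  Hence $(\theta P)(1)\ne0$.
Therefore $P$ is a unit times $z-1$, and the $P^s$ form a basis of
$R$.

Now let $c_s\in L$ be not all zero.  By multiplicativity,
(\ref{lead}) holds for every $m\le m_0=\min_s(v(c_s)+sd)$.  Its right
side is nonzero for $m=m_0$, so $d(\alpha)=m_0$.  This proves the
bound on $v(c_s)$.  It also shows that the $q$ elements $\beta^s\in B$
are linearly independent.

(b) The tensor $(1\otimes\tau)(\beta)$ is the function
$\rho\mapsto\beta(\rho\tau)$, so it lies in $B$.  Hence
$(1\otimes\tau)(\beta)-\beta=\sum c_s\beta^s$ with $c_s\in K$.  Put
$m=d+b(\tau)$.  By (\ref{right}) and (\ref{lead}) there is
$u\in k^{\times}$ with
\begin{equation} \label{const}
uz^{b(\tau)}\,\theta P=\sum_{s\in\Sq}\overline{c_s\pi^{sd-m}}\,P^s.
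\end{equation}
Since $v(K^{\times})=q\Z$, the term with index $s$ vanishes unless
$sd\equiv m\pmod q$.  Setting $z=1$ shows that the term with $s=0$
does not vanish.  Thus $q\mid m$.

(c) Since $q\mid m$ and $p\nmid d$, the right side of (\ref{const})
reduces to its term with $s=0$.  Hence $\theta P=cz^d$ for some
$c\in k^{\times}$.  As $z^b=z^{-d}$, equation (\ref{ode}) becomes
$d\cdot P=c(z^d-1)$.
\end{proof}

\section{Semistable extensions and Galois scaffolds}

We now prove the two halves of Keating's theorem, followed by his
criterion for stability.

A function $G\to K$ extends uniquely to a linear form on $K[G]$, so
$B$ is the dual space of $K[G]$.  If $\{\beta_s\}$ and $\{\Delta_s\}$
are dual bases of $B$ and $K[G]$, then
$\sigma=\sum_s\beta_s(\sigma)\Delta_s$ for every $\sigma\in G$.
Applying both sides to $y\in L$ and letting $\sigma$ vary, we obtain
the identity
\begin{equation} \label{taylor}
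1\otimes y=\sum_{s\in\Sq}\Delta_s(y)\,\beta_s.
\end{equation}

\begin{theorem}[{\cite[Th.\,4.1]{kea}}] \label{semi}
If $L/K$ is semistable then it has a Galois scaffold with precision 1.
\end{theorem}

\begin{proof}
Let $\beta$, $d$, $P$, $e$ be as in Proposition~\ref{normal}, and let
$\{\Delta_s\}$ be the basis of $K[G]$ dual to $\{\beta^s\}$.  Since
$b_i\equiv-d\pmod q$, the breaks are prime to $p$ and
$t\equiv\fa(t)d\pmod q$ for all $t$.  Let $y\in L$ have valuation $t$
and put $a=\fa(t)$.  Then $\ell_t(1\otimes y)$ is a nonzero scalar
multiple of
\[z^t=(z^d)^a=(1+eP)^a=\sum_{s\in\Sq}\binom{a}{s}e^sP^s.\]
Apply Proposition~\ref{normal}(a) to (\ref{taylor}) and compare the
coefficients of $P^s$.  We get
\begin{equation} \label{Delta}
v(\Delta_s(y))\ge t-sd,\quad\text{with equality if and only if }
p\nmid\binom{a}{s}.
\end{equation}

Choose $\kappa_i\in K$ with $v(\kappa_i)=p^{n-i}(b_i+d)$, which is a
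multiple of $q$, and put $\Psi_i=\kappa_i\Delta_{p^{n-i}}$.  Lucas's
theorem gives $\binom{a}{p^{n-i}}\equiv a_{(n-i)}\pmod p$.  So by
(\ref{Delta}) we have $v(\Psi_i(y))\ge t+p^{n-i}b_i$, with equality
exactly when $\fa(t)_{(n-i)}\ge1$.  Put
$\lambda_{mq+j}=\pi_K^m\pi^j$ for $m\in\Z$ and $j\in\Sq$.  Then (i) of
Definition~\ref{scaffold} holds, and so does (iii) with $\cc=1$,
because $L$ and $K$ have the same residue field.  Finally, taking
$y=1$ in (\ref{taylor}) gives $\Delta_s(1)=0$ for $s\ne0$, since
$1\otimes1=\beta^0$.  This proves (ii).
\end{proof}

\begin{theorem}[{\cite[Th.\,4.2]{kea}}] \label{prec}
If $L/K$ has a Galois scaffold with precision $\cc$ then it is
semistable with precision $\cc$.
\end{theorem}

\begin{proof}
Let $\{\beta_s\}$ be the basis of $B$ dual to $\{\Psi^{(s)}\}$.  By
(\ref{taylor}) with $y=1$ we have $\beta_0=1$, and with $y=\lambda_t$
we have
\begin{equation} \label{lambda}
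1\otimes\lambda_t=\sum_{s\in\Sq}\Psi^{(s)}(\lambda_t)\,\beta_s.
\end{equation}

We claim that $d(\beta_s)\ge-\fb(s)$ for all $s$.  Let $\mu$ be the
minimum of $d(\beta_s)+\fb(s)$, let $a$ be the least index attaining
it, and take $t=-\fb(a)$.  By (\ref{Psis}) every term on the right of
(\ref{lambda}) lies in $A_{t+\mu}$.  The term with index $s$ lies
outside $A_{t+\mu+1}$ exactly when $s\preceq a$ and $s$ attains $\mu$,
that is, when $s=a$.  Hence $t=d(1\otimes\lambda_t)=t+\mu$.  So
$\mu=0$, which proves the claim.

Now put $d=-b_n$ and $X=\lambda_d$, and take $t=d$ in (\ref{lambda}).
Here $\fa(d)=1$.  So by (\ref{Psis}) and the claim,
$\Psi^{(1)}(X)$ is a unit of $\OO_L$ and the terms with $s\ge2$ lie in
$A_{d+\cc}$.  Writing $w$ for the inverse of this unit, we get
\begin{equation} \label{beta1}
\beta_1\equiv w\otimes X-wX\otimes1\pmod{A_{d+\cc}}.
\end{equation}
By (\ref{pure}), $\ell_d(\beta_1)$ is a nonzero scalar multiple of
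$z^d-1$.  Since $p\nmid d$, it follows that $d(\beta_1)=d$ and that
$N(\beta_1)=\{[0,d],[d,0]\}$ has two elements.  Thus $L/K$ is
semistable.

The diagram of a sum is contained in the union of the diagrams of the
summands.  So by (\ref{beta1}) and (\ref{pure}), each
$[i,j]\in D(\beta_1)$ satisfies $[i,j]\ge[0,d]$, $[i,j]\ge[d,0]$, or
$i+j\ge d+\cc$.  For $[i,j]\in G(\beta_1)\smallsetminus N(\beta_1)$
minimality excludes the first two cases.  Hence the precision is
$\cc$.
\end{proof}

Let $\M_L^{\delta}$ be the different of $L/K$ and put
$i_0=\delta-q+1$.  Hilbert's formula \cite[IV, \S1, Prop.\,4]{cl}
states that $i_0=\sum_{\sigma\ne1}b(\sigma)$.

\begin{cor}[{\cite[\S4]{kea}}]
Suppose $L/K$ has a Galois scaffold with precision $\cc$, and let
$h\in\Sq$ be the residue of $i_0$ modulo $q$.  Then every break $b_i$
is congruent to $-i_0$ modulo $q$.  If $\cc\ge\max\{h-1,q-h-1\}$ then
$L/K$ is stable.
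\end{cor}

\begin{proof}
Let $\beta_1$ and $d$ be as in the proof of Theorem~\ref{prec}.
Proposition~\ref{normal}(b) gives $b_i\equiv-d$ and
$i_0\equiv-(q-1)d\equiv d\pmod q$.  This proves the first statement
and shows that $[0,d]=[d-h,h]$.  Suppose
$[i,j]\in G(\beta_1)\smallsetminus N(\beta_1)$ with $j\in\Sq$.  If
$j<h$ then $[i,j]\not\ge[d,0]$ forces $i<d$, so $i+j\le d+h-2$.  If
$j\ge h$ then $[i,j]\not\ge[d-h,h]$ forces $i<d-h$, so
$i+j\le d+q-h-2$.  Under the hypothesis on $\cc$, each of these bounds
contradicts $i+j\ge d+\cc$.  Hence $G(\beta_1)=N(\beta_1)$.
\end{proof}

\begin{remark}
Identity (\ref{taylor}) is a version of Taylor's formula.  Suppose $K$
has characteristic $p$ and $L=K(X)$ with $X^p-X\in K$ and
$p\nmid v(X)$.  In Theorem~\ref{semi} we may take
$\beta=1\otimes X-X\otimes1$.  For $f\in K[T]$ of degree less than
$p$, the identity is then the expansion of $f(X+\beta)$ in powers of
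$\beta$, and $\Delta_s$ is the $s$th Hasse derivative:
$\Delta_s(X^a)=\binom{a}{s}X^{a-s}$ for $0\le a<p$.  Formula
(\ref{Delta}) says that in any semistable extension the $\Delta_s$
affect valuations in the same way.
\end{remark}

\end{document}
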